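\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{examples}[subsection]{Examples}
\numberwithin{equation}{subsection}

\newcommand{\bbA}{\mathbb A}
\newcommand{\GG}{\mathbb G}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frc}{\mathfrak c}
\newcommand{\scC}{\mathscr C}
\newcommand{\calO}{\mathcal O}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\GL}{\operatorname{GL}}
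\newcommand{\Mat}{\operatorname{M}}
\newcommand{\rmH}{\mathrm H}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\wtl}{\widetilde}
\newcommand{\sm}{\smallskip}

\title[Smooth group schemes over LG-rings]{Cartan subgroups and maximal tori of smooth group schemes over LG-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a smooth group scheme with connected fibres over an LG-ring has a Cartan subgroup if and only if its nilpotent rank is locally constant, and that its Cartan subgroups then lift modulo every ideal. In particular, maximal tori exist and lift whenever they exist fpqc-locally. Gille and Neher had proven existence for reductive groups. We also extend their conjugacy theorem for parabolic subgroups to smooth affine groups, and their local-global principle for open subsets of affine space to smooth retract rational schemes.
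\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A commutative ring $R$ is an LG-ring if every polynomial over $R$, in any number of variables, which takes a nonzero value over each residue field $R/\m$ takes an invertible value over $R$. Examples are semilocal rings, zero-dimensional rings and the ring of all algebraic integers. Gille and Neher \cite{GN} proved that a reductive group scheme over an LG-ring has a maximal torus, and that its parabolic subgroups of a given type are conjugate. We remove the assumption of reductivity from both theorems, and show that the torus can be prescribed modulo any ideal.

Let $R$ be an LG-ring, $I$ an ideal, and $G$ a smooth $R$--group scheme with connected fibres, not necessarily affine. Our main results are the following.
\begin{enumerate}
\item\label{i1} $G$ has a Cartan subgroup if and only if its nilpotent rank is locally constant. In that case every Cartan subgroup of $G_{R/I}$ lifts to a Cartan subgroup of $G$ (\ref{main}).
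\item\label{i2} If $G$ has a maximal torus fpqc-locally, then it has one over $R$, and every maximal torus of $G_{R/I}$ lifts to a maximal torus of $G$ (\ref{tori}).
\item\label{i3} If $G$ is affine and $\lambda$ is a cocharacter, then $G(R)$ acts transitively on $(G/\mathrm P_G(\lambda))(R)$, and on the cocharacters that are fppf-locally conjugate to $\lambda$ (\ref{conj}).
\end{enumerate}
The conditions on $G$ in \eqref{i1} and \eqref{i2} are necessary, and nothing is assumed about the residue fields. Statement \eqref{i1} goes beyond \eqref{i2}, because it allows the reductive rank to jump. We prove \eqref{i3} for affine groups only. The third main result of \cite{GN}, conjugacy of maximal split tori, is false for smooth affine groups (\ref{counter}).

Behind \eqref{i1} and \eqref{i2} is a strengthening of the geometric characterization \cite[1.4]{GN} of LG-rings, which deals with open subsets of affine space:
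\begin{enumerate}\setcounter{enumi}{3}
\item\label{i4} If a smooth quasi-projective $R$--scheme $X$ is retract rational over $R$ and has a point over every $R/\m$, then $X(R)\to X(R/I)$ is onto (\ref{principle}).
\end{enumerate}

Over a field, the existence of Cartan subgroups and maximal tori is due to Grothendieck \cite[XIV, 1.1]{SGA3}. For reductive groups it is \cite[XIV, 3.20]{SGA3} over semilocal rings and \cite[2.6]{GN} over LG-rings. Maximal tori of reductive groups were lifted from the residue fields by Guo \cite[Lem.~3.3]{Gu}, for local rings whose residue field has at least $\dim G^{\rm ad}$ elements, and by Gille--Stavrova \cite[Ex.~2.13]{GS}, for semilocal rings with infinite residue fields. These arguments over rings rest on regular elements of $\Lie(G)$. In general such elements do not determine a Cartan subgroup, since a root may be divisible by a residue characteristic.

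We construct regular elements of $G$ itself. \'Etale-locally they come from cocharacters. We descend them by a Birkhoff factorization, which acts as a noncommutative trace. This shows that the scheme of Cartan subgroups is stably retract rational, so that \eqref{i4} applies. The factorization is a formal version of gluing a torsor on $\mathbb P^1$ and then trivializing it, a technique familiar from work on the Grothendieck--Serre conjecture; Sawant \cite{Sa} uses it to lift $R$-trivial points of semisimple groups. The proof of \eqref{i4} adapts an idea of Banecki \cite{Ba}, who showed that a smooth retract rational variety over an infinite field is retract rational near each of its points. The proof of \eqref{i3} follows that of \cite[3.1]{GN}.
\medskip

{\em Organization of the paper.} We prove \eqref{i4} in \S\ref{sec:lg}. The Birkhoff factorization is the subject of \S\ref{sec:curves}, and \S\ref{sec:exi} deduces \eqref{i1} and \eqref{i2}. Conjugacy is treated in \S\ref{sec:conj}.
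\sm

{\em Notation.} The letter $\m$ always denotes a maximal ideal. We write $X_Q$ for the open subscheme of $X$ on which a function $Q$ is invertible. An open subscheme is {\em $R$--dense} if it is dense in every fibre. Cohomology is fppf-cohomology. As in \cite{GN}, a reference such as [XIV, 1.1] is to \cite{SGA3}.

\section{LG-rings and retract rational schemes}\label{sec:lg}

In this section we prove \eqref{i4}. We will use that direct factors and integral extensions of LG-rings are LG-rings \cite[Cor.~2.3]{EG}, and that finite projective modules of constant rank over an LG-ring are free \cite[1.6]{GN}. The first lemma collects variants of known facts.

\begin{lem}\label{lg} Let $R$ be an LG-ring and let $I$ be an ideal.
\begin{enumerate}[label={\rm (\alph*)}]
\item\label{lg-a} If $V\subset\bbA^m_R$ is open and $V(R/\m)\ne\emptyset$ for all $\m$, then $V(R)\to V(R/I)$ is onto. In particular $V(R)\neq\emptyset$.
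\item\label{lg-b} Every finite $R$--algebra, for example $R/I$, is an LG-ring.
\item\label{lg-c} A finitely generated, locally cyclic $R$--module is cyclic.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{lg-a} Let $\mathfrak a$ be an ideal defining the complement of $V$. The values on $R^m$ of the elements of $\mathfrak a$ generate $R$, hence so do the values of finitely many $f_j\in\mathfrak a$. The polynomial $\sum w_jf_j$, with new variables $w_j$, represents a unit over every $R/\m$, hence over $R$. Thus $V(R)\ne\emptyset$. Now let $v_0\in R^m$ reduce to a point of $V(R/I)$. Then $f(v_0)=1-i$ for some $f\in\mathfrak a$ and $i\in I$. The inverse image of $V$ under $w\mapsto v_0+iw$ has a point over every $R/\m$ (take $w=0$ if $i\in\m$), hence over $R$.

\ref{lg-b} It suffices to treat $R/I$. If a polynomial $f$ represents a unit over $R/\m$ for all $\m\supset I$, the ideal generated by its values contains some $1-i$ with $i\in I$. Then $f+iw$ represents a unit over every $R/\m$, hence over $R$.

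\ref{lg-c} Choose generators $c_1,\dots,c_m$ and apply \ref{lg-a} to the open set of those $w\in\bbA^m_R$ at which $\sum w_jc_j$ is a generator.
\end{proof}

\subsection{Rational retractions}\label{retr}
We call a smooth quasi-projective $R$--scheme $X$ {\em retract rational} if the inclusion of some quasi-compact $R$--dense open $X'\subset X$ factors through an open subscheme of some $\bbA^m_R$. If $X$ is closed in $\bbA^n_R$, a {\em rational retraction} onto $X$ consists of a polynomial $Q$, for which $X_Q$ is $R$--dense, and a morphism $F\colon(\bbA^n_R)_Q\to X$ which is the identity on $X_Q$.

By Jouanolou \cite[1.5]{Jo}, every quasi-projective $X$ carries a torsor $\pi\colon\wtl X\to X$ under a vector bundle such that $\wtl X$ is affine. Over an affine scheme such a torsor is trivial, and its sections over a closed subscheme extend. Hence $\wtl X(D)\to X(D)$ is onto for every $R$--algebra $D$. For the same reason, given a closed embedding $\wtl X\subset\bbA^n_R$:
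\begin{equation}\label{jou}
\parbox{0.8\textwidth}{\em if $\wtl X_Q$ is $R$--dense and $\pi|_{\wtl X_Q}$ extends to a morphism $(\bbA^n_R)_Q\to X$, then there is a rational retraction onto $\wtl X$.}
\end{equation}

\begin{prop}\label{core}
Let $R$ be an LG-ring and let $X\subset\bbA^n_R$ be a smooth closed subscheme with a rational retraction $(Q,F)$. If $X(R/\m)\ne\emptyset$ for all $\m$, then $X(R)\to X(R/I)$ is onto for every ideal $I$.
\end{prop}

\begin{proof}
The image of $X$ in $\Spec(R)$ is open and contains all closed points, so the fibres of $X$ are nonempty. Hence $Q$ is nonzero modulo every prime of $R$. The fibres are integral, being smooth and dominated by open subsets of affine spaces. After decomposing $R$ and replacing $X$ by $X\times\bbA^1$, we can assume that they have constant dimension $d\ge1$. Let $J\subset R[z_1,\dots,z_n]$ be the ideal of $X$. Since $F$ is the identity on $X_Q$, there is $e\ge1$ such that
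\begin{equation}\label{core1}
F_i(z)-z_i\in Q^{-e}J\qquad(1\le i\le n).
\end{equation}
Fix $\bar x\in X(R/I)$. The plan is to substitute for $z$ a rational map $a$ along which $J$ is divisible by $Q^e$.
\sm

{\em Step 1: small residue fields.} Let $I_1$ be the ideal generated by the values of $Q$ on $R^n$. For a prime $\p\supset I_1$, a nonzero polynomial vanishes on $(R/\p)^n$, so $R/\p$ is finite. Thus $R_1=R/I_1$ is zero-dimensional, and its local rings have nil maximal ideals. By smoothness and our hypothesis, $X$ has a point over each of these local rings which agrees with $\bar x$ modulo $I$. Since $\Spec(R_1)$ is profinite, these points spread out and patch to a point of $X(R_1)$ which agrees with $\bar x$ over $R/(I+I_1)$. So $\bar x$ lifts to $R/(I\cap I_1)$. Replacing $I$ by $I\cap I_1$, we can assume:
\begin{equation}\label{core2}
\text{\em $Q$ takes a nonzero value over $R/\m$ whenever $\m\not\supset I$.}
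\end{equation}

{\em Step 2: a curve through $\bar x$.} Put $\bar R=R/I$. The conormal module of $\bar x$ in $X_{\bar R}$ is free. So there is a morphism $\xi=(\xi_1,\dots,\xi_d)\colon X\to\bbA^d_R$ which sends $\bar x$ to $0$ and is \'etale along $\bar x$. The expansion $\widehat Q\in\bar R[[\xi]]$ of $Q$ along $\bar x$ is nonzero modulo every maximal ideal of $\bar R$.

For $d\geq 2$, a nonzero power series over a field is divisible by only finitely many of the primes $\xi_d-\xi_1^j$. By induction on $d$, it remains nonzero under some substitution $\xi=(t,t^{j_2},\dots,t^{j_d})$. Consider tuples $\theta=(t,\theta_2(t),\dots,\theta_d(t))$ of polynomials of degree $\le N$ without constant term. As $\Spec(\bar R)$ is quasi-compact, for large $N$ the open condition $\widehat Q(\theta)\not\equiv0\bmod t^N$ can be met over every residue field of $\bar R$. By \ref{lg} there is a tuple $\theta$ over $\bar R$ for which the coefficients of $\widehat Q(\theta)$ generate $\bar R$.

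Lift $\theta$ to $R$, and let $Y=X\times_{\bbA^d}\bbA^1$ be the fibre product of $\xi$ and $\theta$. It has the point $\bar y=(\bar x,0)\in Y(\bar R)$. The function $Q(z)$ on $Y$ has isolated zeros in the fibres at the points of $\bar y$. Replace $Y$ by a principal open neighbourhood $\Spec(D)$ of $\bar y$ so small that $t\colon Y\to\bbA^1_R$ is \'etale, $(I,t)$ is the ideal of $\bar y$, and $D/(Q(z))$ is quasi-finite over $R$. Put
\[ q=t^2\,Q(z)^e,\qquad \bar D=D/(q). \]
Then $\bar D$ is quasi-finite over $R$.
\sm

{\em Step 3: a coordinate on $\bar D$.} By Zariski's Main Theorem \cite[Tag 00QB]{Stacks}, $\Spec(\bar D)$ is open in $\Spec(D')$ for some finite $R$--algebra $D'$. The ideal of $\bar y$ in $D'/ID'$ is finitely generated and locally principal. By \ref{lg} it is generated by an element $u'\in D'$. Let $u\in D$ have the same image in $\bar D$ as $u'$. Since $q\in(t^2)$, the ideals $(I,u)$ and $(I,t)$ agree at the points of $\bar y$, and $u\colon Y\to\bbA^1_R$ is \'etale at these points.

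The homomorphism $R[T]\to D'$, $T\mapsto u'$, is finite, and surjective modulo $(I,T)$. By Nakayama's lemma it becomes surjective after inverting some $h\in1+(I,T)$. The image of $\Spec(D')\setminus\Spec(\bar D)$ in $\bbA^1_R$ is closed and misses $V(I,T)$, so we can assume that $h$ vanishes on it. Then $R[T]_h\to\bar D_{h(u)}$ is surjective. After replacing $h$ by a power, we find $b\in R[T]^n$ and a monic $g\in R[T]$ with
\begin{equation}\label{core3}
h(u)\,z\equiv b(u),\qquad g(u)\equiv0\pmod{qD}.
\end{equation}
We can assume that $\nu=\deg g$ exceeds the degrees of $h$ and $b$.
\sm

{\em Step 4: the substitution.} For $f\in\{b,g,h\}$ put $\tilde f=T'^{\,\nu}f(T/T')$. On $\bbA^{n+3}_R$, with coordinates $T,T',w_0$ and $w=(w_1,\dots,w_n)$, define
\[ a=\frac{\tilde b+\tilde g\,w}{\tilde h+\tilde g\,w_0}. \]
This is a morphism $V_0\to\bbA^n_R$, where $V_0$ is the open set on which the denominator is invertible. We have $a(1,0,1,w)=w$. Hence the numerator of $Q(a)$ is a polynomial whose coefficients generate $R$, so that $Q(a)$ is a nonzerodivisor. Let $V\subset V_0$ be the largest open set on which the coordinates of $F(a)$ are regular. We obtain a morphism $F(a)\colon V\to X$.

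Let $v=(0,1,0,0)\in V_0(\bar R)$. By \eqref{core3}, $a(v)=\bar x$. We claim:
\begin{equation}\label{core4}
\text{\em $v$ lies in $V(\bar R)$, and $F(a)$ sends $v$ to $\bar x$.}
\end{equation}
Let $\calO$ be the local ring of $V_0$ at a point of the closed subscheme $v$, and let $\mathfrak v\subset\calO$ be the ideal of $v$. The morphism $Y\times\bbA^{n+2}\to\bbA^{n+3}$ given by $T=uT'$ maps $(\bar y,1,0,0)$ isomorphically onto $v$ and is \'etale along it. Let $\calO'$ be its local ring at the corresponding point, a faithfully flat $\calO$--algebra. In $\calO'$ we have $a\equiv z\bmod q$ by \eqref{core3}. Hence $Q(a)$ is a unit multiple of $Q(z)$. Since $J$ vanishes at $z$ and $t\in\mathfrak v\calO'$, we also get
\[ J(a)\subset q\,\calO'\subset Q(a)^e\,\mathfrak v\,\calO'. \]
By faithful flatness, $J(a)\subset Q(a)^e\mathfrak v$. Now \eqref{core1} shows that $F(a)-a$ has coordinates in $\mathfrak v$, which proves \eqref{core4}.

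Finally, $V$ has a point over every $R/\m$: take $v$ if $\m\supset I$, and otherwise take $(1,0,1,w)$ with $Q(w)\ne0$, using \eqref{core2}. By \ref{lg}\ref{lg-a}, $v$ lifts to $V(R)$. The image of this lift under $F(a)$ lifts $\bar x$.
\end{proof}

\begin{thm}\label{principle}
Let $R$ be an LG-ring and let $X$ be a smooth quasi-projective retract rational $R$--scheme with $X(R/\m)\ne\emptyset$ for all $\m$. Then $X(R)\to X(R/I)$ is onto for every ideal $I$. In particular $X(R)\ne\emptyset$.
\end{thm}

\begin{proof}
Let $X'\to V\to X$, with $V$ open in $\bbA^m_R$, and $\pi\colon\wtl X\to X$ be as in \ref{retr}. Write $\pi^{-1}(X')=\bigcup_{j=1}^r\wtl X_{f_j}$. Multiply all these schemes by $\bbA^r$, with coordinates $w_j$, and put $f=\sum w_jf_j$. Then $\wtl X_f$ is $R$--dense and maps to $X'$. Embed $\wtl X$ in $\bbA^n_R$ and lift $f$ to a polynomial. The morphism $\wtl X_f\to V$ extends to $(\bbA^n_R)_f\to\bbA^m_R$, and the extension maps some principal open neighbourhood of $\wtl X_f$ into $V$. By \eqref{jou} we can apply \ref{core} to $\wtl X$.
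\end{proof}

Taking for $X$ a principal open subset of an affine space, one sees that Theorem~\ref{principle} characterizes LG-rings.

\section{Formal curves and Birkhoff factorization}\label{sec:curves}

The goal of this section is to turn a cocharacter defined over an \'etale $A$--algebra into a formal curve defined over $A[t]$, away from a divisor. In \ref{cartan}--\ref{trace}, $A$ is any ring and $G$ is a smooth $A$--group scheme with connected fibres. Such a group is separated and finitely presented [VI$_{\rm B}$, 5.5]. We put $\frg=\Lie(G)$.

\subsection{Cartan subgroups (review)}\label{cartan}
Over an algebraically closed field, the Cartan subgroups of $G$ are the centralizers of its maximal tori. They are smooth, connected, nilpotent and conjugate [XII, 6.6]. Their dimension is the {\em nilpotent rank} of $G$. Over $A$, a {\em Cartan subgroup} is a smooth subgroup scheme whose geometric fibres are Cartan subgroups. We use the following results.
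\begin{enumerate}[label={\rm (\alph*)}]
\item\label{ca-a} Over any field, $G$ has a maximal torus and a Cartan subgroup [XIV, 1.1].
\item\label{ca-b} If the nilpotent rank of the fibres is locally constant, the functor of Cartan subgroups is represented by a smooth quasi-projective $A$--scheme $\scC$, and each Cartan subgroup is open in its normalizer [XV, \S\S5--7, in particular 7.1 and 7.3].
\item\label{ca-c} Write $\det(z+1-\Ad(g))=\sum\Delta_i(g)z^i$. Over an algebraically closed field, the nilpotent rank $r$ is the least $i$ with $\Delta_i\ne0$. The projection from $\{(C,g):g\in C\}\subset\scC\times G$ to $G$ is an isomorphism over the open set $G^\reg$ where $\Delta_r\ne0$ [XIII, 2.6].
\end{enumerate}
Suppose that the nilpotent rank is constant, equal to $r$, and put $\Delta=\Delta_r$. The projection in \ref{ca-c} is a morphism of smooth $A$--schemes, so by the fibre criterion it is an isomorphism over $G^\reg$. Thus each section $g$ of $G^\reg$ lies in a unique Cartan subgroup $\kappa(g)$, and $\kappa\colon G^\reg\to\scC$ is a morphism. A Cartan subgroup contains every central section, since this holds on geometric points and the subgroup is open in its normalizer. Hence
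\begin{equation}\label{central}
\kappa(g'g)=\kappa(g)\quad\text{if $g'$ is central.}
\end{equation}
Finally, a Cartan subgroup $C$ over an algebraically closed field acts unipotently on $\frc=\Lie(C)$, and by triangular matrices on $\frg/\frc$. So for $g$ in $C$,
\begin{equation}\label{delta}
\textstyle\Delta(g)=\prod_\alpha\big(1-\alpha(g)\big),
\end{equation}
where $\alpha$ runs through the characters of $C$ in a composition series of $\frg/\frc$.

\subsection{Formal curves}\label{formal}
Assume that $\frg$ is free of rank $d$. For an $A$--algebra $D$ put
\[ K(D)=\Ker\big(G(D[[\tau]])\to G(D)\big). \]
We have $G(D[[\tau]])=\varprojlim G(D[\tau]/\tau^n)$ by \cite[Thm.~1.1]{Bh}. Coordinates on the formal group of $G$ therefore identify $K(D)$ with $(\tau D[[\tau]])^d$. We call the vectors $g_n\in D^d$ in $g=\sum_{n\ge1}g_n\tau^n$ the {\em coefficients} of $g$. The group law gives
\begin{equation}\label{law}
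(g^{-1}\gamma)_n=\gamma_n-g_n+\Phi_n(g_1,\dots,g_{n-1},\gamma_1,\dots,\gamma_{n-1}),
\end{equation}
where the $\Phi_n$ are polynomials over $A$.

An {\em \'etale pair} $(p,h)$ consists of a monic $p\in A[y]$ and an element $h$ of $\bar B=A[y]/(p)$ which is divisible by $p'(y)$. Then $B=\bar B_h$ is \'etale over $A$. We denote by $B_0$ the image of $\bar B$ in $B$, and put $O=A[t,1/p(t)]$.

Let $c\in K(B_0)$, and let $A\to k$ be a homomorphism to an algebraically closed field. The $A$--homomorphisms $B\to k$ correspond to the roots $y_1,\dots,y_m\in k$ of $p$ at which $h$ does not vanish. Let $h_i\in k^\times$ and $c_i\in K(k)$ be the images of $h$ and $c$, and put
\[ s_i=t-y_i,\qquad \gamma_i=c_i(h_i\tau/s_i)\in K\big(k((s_i))\big). \]
Let $N\subset k(t)$ consist of the functions that vanish at $\infty$ and have no poles outside $\{y_1,\dots,y_m\}$.

\begin{lem}[Birkhoff factorization]\label{trace}
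Let $(p,h)$ be an \'etale pair and $c\in K(B_0)$. There exists $g\in K(O)$ such that, for every $A\to k$ as above, the image $g_k\in K(k(t))$ satisfies:
\begin{enumerate}[label={\rm (\roman*)}]
\item\label{tr-i} the coefficients of $g_k$ lie in $N^d$;
\item\label{tr-ii} $g_k^{-1}\gamma_i\in K(k[[s_i]])$ for $i=1,\dots,m$.
\end{enumerate}
These two conditions determine $g_k$.
\end{lem}

Condition \ref{tr-i} does not depend on the coordinates. It says that $g_k$ lies in $K(k\oplus N)$ and is trivial at $t=\infty$.

\begin{proof}
If $g_k$ and $g_k'$ both satisfy \ref{tr-i} and \ref{tr-ii}, the coefficients of $g_k^{-1}g'_k$ have no poles and vanish at $\infty$. So $g_k=g_k'$.

For the existence put $x=(t-y)/h$, so that $B((t-y))=B((x))$. Write $p(Y)=(Y-y)q(Y)$ over $\bar B$. Since $q(y)=p'(y)$ is invertible in $B$, expansion at $t=y$ defines a homomorphism $\iota\colon O\to B((x))$. Let $\Tr\colon\bar B\otimes_AO\to O$ be the trace, and put $\xi=h/(t-y)\in\bar B\otimes_AO$. We claim that
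\begin{equation}\label{tr1}
\iota\Tr(b\,\xi^j)-b\,x^{-j}\in B_0[[x]]\qquad(b\in\bar B,\ j\ge1).
\end{equation}
Over $B((x))$ the trace splits according to the factors $Y-y$ and $q(Y)$ of $p(Y)$. The first factor contributes $bx^{-j}$. The second contributes the trace of $b(Y)\big(h(Y)/(t-Y)\big)^j$ from $B'\otimes_{B_0}B((x))$, where $B'=B_0[Y]/(q)$. In $B'$ we have $p'(y)=q(y)-q(Y)$ and $p'(Y)=(Y-y)q'(Y)$. Hence $h(y)=(y-Y)u$ and $h(Y)=(y-Y)u'$ for some $u,u'\in B'$. The element $y-Y$ becomes invertible over $B$, and $t-Y=(y-Y)(1+ux)$. Therefore
\[ \frac{h(Y)}{t-Y}=\frac{u'}{1+ux} \]
comes from $B'[[x]]$. As $B'$ is finite free over $B_0$, this proves \eqref{tr1}.

By \eqref{tr1}, every element of $B_0((x))$ is congruent modulo $B_0[[x]]$ to $\iota(f)$, where $f$ is a finite sum of traces $\Tr(b\xi^j)$. Put $\gamma=c(\tau/x)\in K\big(B_0((x))\big)$. Using \eqref{law}, we choose $g_1,g_2,\dots$ successively, with such sums as entries, so that all coefficients of $\iota(g)^{-1}\gamma$ lie in $B_0[[x]]^d$. At each step $\iota(g_n)\in B_0((x))^d$, so the induction can continue.

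Specializing along the homomorphisms $B\to k$ gives \ref{tr-ii}. The image of $\Tr(b\xi^j)$ in $k(t)$ is the sum of $b(\eta)h(\eta)^j/(t-\eta)^j$ over the roots $\eta$ of $p$, counted with multiplicities. This lies in $N$, which gives \ref{tr-i}.
\end{proof}

\subsection{A representation with central kernel}\label{setting}
For the rest of this section we assume:
\begin{equation}\label{hyp}
\parbox{0.8\textwidth}{\em $A$ is reduced and of finite type over $\mathbb Z$, the nilpotent rank of $G$ is constant, and $\frg$ is free.}
\end{equation}
Let $\mathcal I$ be the ideal of the unit section. The group $G$ acts by conjugation on the free $A$--modules $\calO_G/\mathcal I^{n+1}$. The kernels form a descending chain of closed subgroups of the noetherian scheme $G$, so they are equal to a fixed subgroup $Z$ for large $n$.

This subgroup is central. Indeed, let $\Spec(D)\subset Z$ be an affine open. The centralizer of the tautological element of $Z(D)$ is a closed subgroup of $G_D$ containing all infinitesimal neighbourhoods of the unit section. By Krull's intersection theorem it contains an open neighbourhood of that section. It is then equal to $G_D$, since the fibres are connected.

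We fix such an $n\geq 1$ and denote the representation by $\rho\colon G\to\GL_\ell$. The dual of $\Ad$ is the subquotient $\mathcal I/\mathcal I^2$ of $\rho$. So $\Delta(g)$ is a polynomial in the entries of $\rho(g)^{\pm1}$.

\begin{lem}[Rationality]\label{rational}
In the situation of {\rm\ref{trace}}, suppose that for every $A\to k$ and every $i$ we have $\rho(c_i)=\Lambda_i(1+\beta_i\tau)$ for a cocharacter $\Lambda_i$ of $\GL_{\ell,k}$ and some $\beta_i\in k^\times$. Then the entries of $\rho(g)$ lie in the subring $(1+\tau O[\tau])^{-1}O[\tau]$ of $O[[\tau]]$.
\end{lem}

\begin{proof}
We first show that $M=\rho(g_k)$ has entries in $k(t,\tau)$. Put $\Gamma_i=\rho(\gamma_i)=\Lambda_i(1+\beta_ih_i\tau/s_i)$. Let $w\geq 1$ bound the absolute values of the weights of all $\Lambda_i$, and put
\[ D_i=\big(s_i(s_i+\beta_ih_i\tau)\big)^w,\qquad D=D_1\cdots D_m,\qquad P=DM. \]
The matrices $D_i\Gamma_i^{\pm1}$ have entries in $k[t,\tau]$. By \ref{trace}\ref{tr-ii}, $\Gamma_i^{-1}M\in\GL_\ell(k[[s_i,\tau]])$. Hence the coefficients of $P$ with respect to $\tau$ have no pole at any $y_i$. Together with \ref{trace}\ref{tr-i}, this shows that $P$ is a monic polynomial in $t$, of degree $2wm$, with coefficients in $\Mat_\ell(k[[\tau]])$. Moreover
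\begin{equation}\label{ra1}
D_i\Gamma_i^{-1}P\equiv0\pmod{D_i^2}\qquad(1\le i\le m)
\end{equation}
holds in $k[[s_i,\tau]]$, hence in $k[[\tau]][t]$ by Weierstrass division. Since $D_i$ is monic in $t$, the congruences \eqref{ra1} form a system of linear equations over $k[\tau]$ for the lower coefficients of $P$.

Let $P'$ be a solution over $k[[\tau]]$ of the homogeneous system, that is, a polynomial of degree $<2wm$ satisfying \eqref{ra1}. The coefficients of $M^{-1}P'/D$ with respect to $\tau$ have entries in $N$. They are regular at each $y_i$, because
\[ M^{-1}P'/D=(M^{-1}\Gamma_i)\cdot(D_i\Gamma_i^{-1}P')/(D_iD) \]
and $D/D_i$ is a unit of $k[[s_i,\tau]]$. So $P'=0$. Thus $P$ is the only solution of its system over $k((\tau))$, and is therefore defined over $k(\tau)$. This proves our first claim.

We conclude by the argument of Fatou's lemma on rational power series. Let $f=\sum f_n\tau^n$ be an entry of $\rho(g)$, and let $E\subset O[[\tau]]$ be the $O$--module spanned by the shifts $f^{(j)}=\sum_nf_{n+j}\tau^n$. As $A$ is reduced and noetherian, $O$ embeds in a finite product of fields $k(t)$. Over each of them $f$ is rational, so its shifts span a finite-dimensional space. Hence $E\cap\tau^\nu O[[\tau]]=0$ for some $\nu$. Thus $E$ embeds in $O^\nu$ and is finitely generated. We get a relation $f^{(j)}=\sum_{i<j}a_if^{(i)}$ with $a_i\in O$. It says that $(1-\sum_{i<j}a_i\tau^{j-i})f$ is a polynomial.
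\end{proof}

It remains to find suitable curves $c$. For affine $G$ one can take $\lambda(1+\tau)$ for a cocharacter $\lambda$ and rescale $\tau$. In general cocharacters deform only formally, and we use Artin approximation in the following form \cite[Tag 07QY]{Stacks}. {\em Let $D$ be a henselian local G-ring, and let $\Psi$ be a functor on $D$--algebras commuting with filtered colimits. Then every element of $\Psi(\widehat D)$ agrees over the residue field with an element of $\Psi(D)$.}

\begin{lem}[Regular curves]\label{curve}
Let $I$ be an ideal of $A$, let $\bar C\in\scC(A/I)$ and $s\in V(I)$. There exist an \'etale pair $(p,h)$, such that $s$ lies in the image of $\Spec(B)$, and $c\in K(B_0)$ with the following properties for every $A\to k$ and every $i$:
\begin{enumerate}[label={\rm (\roman*)}]
\item\label{cu-i} $\rho(c_i)=\Lambda_i(1+\beta_i\tau)$ as in {\rm\ref{rational}};
\item\label{cu-ii} $\Delta(c_i)\ne0$ in $k[[\tau]]$;
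\item\label{cu-iii} $c_i\in\bar C(k[[\tau]])$ if $I$ maps to zero in $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A'$ be the strict henselization of $A$ at $s$, with maximal ideal $\mathfrak n$ and residue field $k_0$. Since $\scC$ is smooth, $\bar C_{A'/IA'}$ lifts to a Cartan subgroup $C$ of $G_{A'}$. The maximal torus of $C_{k_0}$ is split, and its weights on $\frg_{k_0}/\Lie(C_{k_0})$ are nonzero. So it has a cocharacter $\lambda_1$ with $\Delta(\lambda_1(1+\tau))\ne0$. By [IX, 3.6], $\lambda_1$ lifts to a compatible system of cocharacters $\lambda_n$ of $C$ over $A'/\mathfrak n^n$. The weight decompositions of the $\rho\circ\lambda_n$ define a cocharacter $\Lambda$ of $\GL_\ell$ over $\widehat{A'}$. The points $\lambda_n(1+\tau)$ define a solution $c\in C(\widehat{A'}[[\tau]])$ of
\begin{equation}\label{cu1}
\rho(c)=\Lambda(1+\tau).
\end{equation}

For a ring $D$, let $D\{\tau\}$ be the henselization of $D[\tau]$ along $(\tau)$. Artin approximation over $\widehat{A'}\{\tau\}$ yields a solution of \eqref{cu1} in $C(\widehat{A'}\{\tau\})$. Replacing it by $c\cdot c(0)^{-1}$, we can assume that $c(0)=1$. Now let $\Psi(D)$ be the set of pairs $(\Lambda,c)$, where $\Lambda$ is a cocharacter of $\GL_{\ell,D}$ and $c\in C(D\{\tau\})$ satisfies \eqref{cu1} and $c(0)=1$. This functor commutes with filtered colimits. Artin approximation over $A'$ yields $(\Lambda,c)\in\Psi(A')$ with $\Lambda_{k_0}=\rho\circ\lambda_1$. Since $\Delta(c)$ depends only on $\rho(c)$, it is nonzero in $k_0[[\tau]]$.

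The data $C,\Lambda,c$ descend to an \'etale neighbourhood $\Spec(B)$ of $s$. After shrinking it, we can assume that $C$ agrees with $\bar C$ over $B/IB$, that some coefficient of $\Delta(c)$ is a unit, and that $B$ comes from an \'etale pair $(p,h)$ \cite[Tag 00UE]{Stacks}. We have $c\in G(E)$ for an \'etale $B[\tau]$--algebra $E$ with $E/\tau E=B$, and $E$ maps canonically to $B[[\tau]]$. Thus \ref{cu-i}--\ref{cu-iii} hold, but $c$ is only known to lie in $K(B)$.

We clear denominators as in Eisenstein's theorem. The scheme $\Spec(B_0+\tau E)$ is the pushout of $\Spec(B_0)$ and $\Spec(E)$ along $\Spec(B)$ \cite[Tag 0ET0]{Stacks}. So $c$ and the unit section glue to a point of $G(B_0+\tau E)$. This point is defined over $B_0[u_1,\dots,u_j]$ for some $u_1,\dots,u_j\in\tau E$, which we can assume to generate $E$ over $B[\tau]$. Then $u_i=\tau\varphi_i(\tau,u)$ for polynomials $\varphi_i$ over $B$. Choose $\nu$ such that all $h^\nu\varphi_i$ have coefficients in $B_0$. These equations show by induction that all coefficients of the series $u_i(h^\nu\tau)$ lie in $B_0$. Hence $c(h^\nu\tau)\in K(B_0)$, and this curve still satisfies \ref{cu-i}--\ref{cu-iii}.
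\end{proof}

\section{Existence and lifting of Cartan subgroups}\label{sec:exi}

We first lift Cartan subgroups after adjoining variables, and then remove the variables by means of \S\ref{sec:lg}.

\begin{prop}\label{generic}
Let $G$ be a smooth $A$--group scheme with connected fibres satisfying \eqref{hyp}. Let $I$ be a radical ideal and $\bar C\in\scC(A/I)$. Then there exist $Q\in A[t,\tau_1,\dots,\tau_\nu]$, which is nonzero over the residue field of every point of $V(I)$, and
\[ F\in\scC\big(A[t,\tau_1,\dots,\tau_\nu]_Q\big) \]
whose reduction modulo $I$ is the pullback of $\bar C$.
\end{prop}

\begin{proof}
\'Etale morphisms are open. So \ref{curve} provides finitely many \'etale pairs $(p_j,h_j)$, $1\le j\le\nu$, with curves as in that lemma, such that the corresponding \'etale $A$--schemes cover $V(I)$. Let $g^{(j)}$ be the elements given by \ref{trace}. Put $O=A[t,1/(p_1\cdots p_\nu)]$, write $\tau=(\tau_1,\dots,\tau_\nu)$, and define
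\[ g=g^{(1)}(\tau_1)\cdots g^{(\nu)}(\tau_\nu)\in G(O[[\tau]]). \]
Let $A/I\to k$ be a homomorphism to an algebraically closed field, and put $O_k=O\otimes_Ak$. We claim:
\begin{equation}\label{ge1}
g_k\in\bar C(O_k[[\tau]])\quad\text{and}\quad\Delta(g_k)\ne0.
\end{equation}
Fix $j$ and use the notation of \ref{formal} for the $j$-th curve. By \ref{curve}\ref{cu-iii} we can apply \ref{trace} to the $k$--group $\bar C_k$ and the curves $c_i$. By uniqueness, the result is $g^{(j)}_k$. This proves the first assertion.

For the second it suffices, on setting the other variables equal to $0$, to find one $j$ with $\Delta(g^{(j)}_k)\ne0$. Choose $j$ such that $m\geq1$. Let $\alpha$ be one of the characters in \eqref{delta}. By \ref{curve}\ref{cu-ii}, $\alpha(c_1)$ is a nonconstant power series. So some coefficient of $\alpha(\gamma_1)=\alpha(c_1)(h_1\tau_j/s_1)$ has a pole at $y_1$. By \ref{trace}\ref{tr-ii}, no coefficient of $\alpha(g^{(j)}_k)^{-1}\alpha(\gamma_1)$ has a pole there. Hence $\alpha(g^{(j)}_k)\ne1$. Since $O_k[[\tau_j]]$ is a domain, \eqref{ge1} follows from \eqref{delta}.

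Let $S$ be the localization of $O[\tau]$ at $1+(\tau)$. The homomorphism $S\to\widehat S=O[[\tau]]$ is faithfully flat. By \ref{rational}, $\rho(g)\in\GL_\ell(S)$, and so $\delta=\Delta(g)$ lies in $S$. We obtain a Cartan subgroup $\kappa(g)\in\scC(\widehat S_\delta)$. The two pullbacks of $g$ to $\widehat S_\delta\otimes_{S_\delta}\widehat S_\delta$ have the same image under $\rho$, so they differ by a central section. By \eqref{central} and descent, $\kappa(g)$ comes from $\scC(S_\delta)$.

As $\scC$ is finitely presented, this point comes from some $F\in\scC(A[t,\tau]_Q)$. Here $Q$ is the product of $p_1\cdots p_\nu$, a numerator of $\delta$, and a numerator of an element of $1+(\tau)\subset O[\tau]$. By \eqref{ge1}, $Q$ is nonzero in $k[t,\tau]$ for every $A/I\to k$, and $F_k$ becomes $\kappa(g_k)=\bar C_k$ under the injection $k[t,\tau]_Q\to O_k[[\tau]]_\delta$. Since $\scC$ is separated, $F_k$ is the constant point $\bar C_k$. Thus $F$ and $\bar C$ agree on all geometric fibres of the reduced scheme $\Spec\big((A/I)[t,\tau]_Q\big)$ over $A/I$. Hence they agree.
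\end{proof}

\begin{thm}\label{main}
Let $R$ be an LG-ring and let $G$ be a smooth $R$--group scheme with connected fibres. The following are equivalent:
\begin{enumerate}[label={\rm (\roman*)}]
\item\label{ma-i} the nilpotent rank of the fibres of $G$ is locally constant;
\item\label{ma-ii} $G$ has a Cartan subgroup.
\end{enumerate}
If they hold, then for every ideal $I$ every Cartan subgroup of $G_{R/I}$ lifts to a Cartan subgroup of $G$.
\end{thm}

\begin{proof}
The relative dimension of a smooth group scheme is locally constant, so \ref{ma-ii} implies \ref{ma-i}. Assume \ref{ma-i}. We show that $\scC(R)\to\scC(R/I)$ is onto. The case $I=R$ then gives \ref{ma-ii}.

Let $\mathfrak N$ be the nilradical of $R$. Points of $\scC$ over $R/I$ and $R/\mathfrak N$ that agree over $R/(I+\mathfrak N)$ glue to a point over $R/(I\cap\mathfrak N)$ \cite[Tag 0ET0]{Stacks}, and this point lifts to $R$ by smoothness. So we can assume that $R$ is reduced. After decomposing $R$, we can also assume that the nilpotent rank $r$ is constant and that $\frg$ is free.

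Then $G$ descends to a smooth group $G_0$, with connected fibres and free Lie algebra, over a finitely generated subring $R_0\subset R$. The functions $\Delta_i$ with $i<r$ vanish on the reduced scheme $G$, hence on $G_0$. After enlarging $R_0$, the open set $\{\Delta_r\ne0\}$ surjects onto $\Spec(R_0)$. By \ref{cartan}\ref{ca-c}, $G_0$ has constant nilpotent rank. Let $\scC_0$ be its scheme of Cartan subgroups. Choose a Jouanolou torsor $\pi\colon X_0\to\scC_0$ and a closed embedding $X_0\subset\bbA^n_{R_0}$.

Apply \ref{generic} to the ring $A=R_0[z_1,\dots,z_n]$, the group $(G_0)_A$, the ideal of the reduced scheme $X_0$, and $\bar C=\pi$. We get a polynomial $Q$ on $\bbA^{n+\nu+1}_{R_0}$ and a morphism $F\colon(\bbA^{n+\nu+1}_{R_0})_Q\to\scC_0$ which restricts to $\pi\circ\mathrm{pr}_1$ on $(X_0\times\bbA^{\nu+1})_Q$. This last open set is dense in every fibre of $\mathrm{pr}_1$, and remains so after any base change. Put $X=(X_0\times\bbA^{\nu+1})_R$, a Jouanolou torsor over $\scC\times\bbA^{\nu+1}$. By \eqref{jou}, applied to $(F,t,\tau)$, there is a rational retraction onto $X$. By \ref{cartan}\ref{ca-a}, $X$ has a point over every $R/\m$. Now \ref{core} shows that $X(R)\to X(R/I)$ is onto. Since $X(R/I)\to\scC(R/I)$ is onto as well, the theorem follows.
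\end{proof}

\begin{cor}[Maximal tori]\label{tori}
Let $R$ be an LG-ring and let $G$ be a smooth $R$--group scheme which has a maximal torus fpqc-locally. Then $G$ has a maximal torus, and for every ideal $I$ every maximal torus of $G_{R/I}$ lifts to a maximal torus of $G$.
\end{cor}

\begin{proof}
Replacing $G$ by its identity component [VI$_{\rm B}$, 3.10], we can assume that its fibres are connected. By [XII, 7.1], taking centralizers is then a bijection from maximal tori to Cartan subgroups, over every $R$--algebra. In particular $G$ has Cartan subgroups fpqc-locally, so its nilpotent rank is locally constant. Now apply \ref{main}.
\end{proof}

For affine $G$, the hypothesis of \ref{tori} means that the reductive rank is locally constant [XII, 1.7]. For reductive $G$ it always holds, and the case $I=R$ is \cite[2.6]{GN}.

\begin{examples}
Let $R$ be an LG-ring.

(a) Let $G$ be reductive, and let $H\subset G$ be a smooth subgroup with connected fibres whose geometric fibres contain maximal tori of $G$. The Cartan subgroups of $H$ are the maximal tori of $G$ contained in $H$, so by \ref{main} they exist and lift. Thus the cohomological hypothesis in \cite[2.7]{GN} can be dropped.

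(b) Let $\mathcal A$ be an Azumaya $R$--algebra of degree $n$. Applied to $\GL_1(\mathcal A)$, Corollary~\ref{tori} says that every maximal \'etale subalgebra of $\mathcal A/I\mathcal A$ lifts to one of $\mathcal A$. This includes subalgebras that are not generated by one element, such as $\mathbb F_2^{\,n}\subset\Mat_n(\mathbb F_2)$ for $n\geq 3$.

(c) Let $H$ be reductive of constant rank over a finite free $R$--algebra $R'$. The Weil restriction of $H$ has constant nilpotent rank, so \ref{main} applies. Its reductive rank varies with the number of geometric points in the fibres of $\Spec(R')$, so in general \ref{tori} does not apply.
\end{examples}

\section{Parabolic subgroups of smooth affine groups}\label{sec:conj}

We now extend \cite[3.1]{GN}, together with the injectivity statement underlying the cancellation theorems of \cite[\S5]{GN}. Throughout this section $G$ is a smooth affine $R$--group scheme with connected fibres.

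\subsection{The dynamic method (review)}\label{dyn}
A cocharacter $\lambda\colon\GG_m\to G$ defines closed subgroups
\[ P=\mathrm P_G(\lambda),\qquad U=\mathrm U_G(\lambda),\qquad U'=\mathrm U_G(\lambda^{-1}), \]
and the centralizer $L$ of $\lambda$. They are smooth with connected fibres, $P=L\ltimes U$, and multiplication identifies $U'\times P$ with an open subscheme $\Omega\subset G$ \cite[2.1.8]{CGP}.

As a scheme, $U$ is a vector bundle. Indeed, $\lambda$ gives its coordinate ring $\Gamma$ a grading by $\mathbb N$ with $\Gamma_0=R$. By smoothness, $\Gamma_+/\Gamma_+^2$ is finite projective and its symmetric algebra is the associated graded ring of $\Gamma$ with respect to $\Gamma_+$. A homogeneous section of $\Gamma_+\to\Gamma_+/\Gamma_+^2$ therefore identifies this symmetric algebra with $\Gamma$.

\begin{thm}\label{conj}
Let $R$ be an LG-ring and let $\lambda$ be a cocharacter of $G$.
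\begin{enumerate}[label={\rm (\alph*)}]
\item\label{co-a} Every point of $(G/P)(R)$ has the form $uu'P$ with $u\in U(R)$ and $u'\in U'(R)$. In particular $G(R)=U(R)\,U'(R)\,P(R)$.
\item\label{co-b} The map $\rmH^1(R,L)\to\rmH^1(R,G)$ is injective.
\item\label{co-c} Every cocharacter of $G$ which is fppf-locally conjugate to $\lambda$ is conjugate to $\lambda$ under $G(R)$.
\end{enumerate}
\end{thm}

\begin{proof}
\ref{co-a} After decomposing $R$ we can assume that $U$ is an affine space. Let $x\in(G/P)(R)$, where $G/P$ is the fppf quotient. The condition $u^{-1}x\in\Omega/P\cong U'$ defines an open subscheme $W\subset U$, and we have to show that $W(R)\ne\emptyset$. By \ref{lg}\ref{lg-a} it suffices to find a point over each $k=R/\m$. If $k$ is infinite, we can replace it by its algebraic closure. If $k$ is finite, $x$ lifts to $G(k)$ by Lang's theorem. So we can assume that $k$ is perfect and that $x=gP$ with $g\in G(k)$.

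Let $H$ be the unipotent radical of $G_k$, and use bars for the objects attached to the reductive group $G_k/H$. The maps $U_k\to\bar U$, $U'_k\to\bar U'$ and $P_k\to\bar P$ are faithfully flat, and $H=\mathrm U_H(\lambda^{-1})\mathrm P_H(\lambda)$ \cite[2.1.9, 2.1.12]{CGP}. Hence the inverse image of $\bar\Omega$ is $U'_kHP_k=\Omega_k$. By the reductive case \cite[3.1(c)]{GN}, there is $\bar u\in\bar U(k)$ with $\bar u^{-1}\bar g\in\bar\Omega(k)$. The kernel $\mathrm U_H(\lambda)$ of $U_k\to\bar U$ is smooth, connected and unipotent, and $k$ is perfect. So $\bar u$ lifts to some $u\in U(k)$, and then $u\in W(k)$.

\ref{co-b} By \ref{co-a}, the map $\rmH^1(R,P)\to\rmH^1(R,G)$ has trivial kernel. The map $\rmH^1(R,L)\to\rmH^1(R,P)$ has a left inverse. So their composite has trivial kernel. The twist of $G$ by an $L$--torsor is again smooth and affine with connected fibres, and carries the cocharacter $\lambda$. Applying the same argument to all these twists gives injectivity.

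\ref{co-c} The transporter of the two cocharacters is an $L$--torsor whose induced $G$--torsor is trivial. It is trivial by \ref{co-b}.
\end{proof}

In contrast, the conjugacy of maximal split tori \cite[4.7(b)]{GN} fails for smooth affine groups, already over a discrete valuation ring.

\begin{example}\label{counter}
Let $p$ be an odd prime, $R=\mathbb Z_{(p)}$, and let $\mathbb H$ be Hamilton's quaternion algebra over $\mathbb Q$. Identify $\Mat_2(\mathbb H)\otimes\mathbb Q_p$ with $\Mat_4(\mathbb Q_p)$. Let $\Lambda\subset\Mat_2(\mathbb H)$ be the $R$--order whose completion consists of the matrices in $\Mat_4(\mathbb Z_p)$ that are upper triangular modulo $p$. The group $G=\GL_1(\Lambda)$ is smooth and affine with connected fibres. The diagonal entries define a homomorphism $G_{\mathbb F_p}\to\GG_m^4$.

Since $\GL_2(\mathbb H)$ is dense in $\GL_4(\mathbb Q_p)$, the order $\Lambda$ contains idempotents $e_1$ and $e_2$ which are $p$-adically close to $\operatorname{diag}(1,1,0,0)$ and $\operatorname{diag}(1,0,1,0)$. The split tori $T_i=\{ae_i+b(1-e_i)\}$ have rank $2$. They are maximal split, because $G_{\mathbb Q}$ has $\mathbb Q$--rank $2$. Their images in $\GG_m^4$ are different, so they are not conjugate under $G(R)$.
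\end{example}

\end{document}
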